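\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rE}{\widetilde{E}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{A short proof of the local to global principle for the equivariant degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact Lie group $G$, Bethea and Wickelgren showed that the equivariant degree of a proper map of smooth $G$-manifolds restricts, at a regular value, to a sum of transfers of local degrees. We derive this formula from excision and one explicit homotopy. The argument needs no base change theorem and no products in cohomology. It applies to the pushforward of any class in the cohomology theory of any genuine $G$-spectrum.
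\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $f\colon X\to Y$ be a smooth map of closed, connected, oriented manifolds of equal dimension, and let $y$ be a regular value. Brouwer's formula
\[
\deg f=\sum_{x\in f^{-1}(y)}\operatorname{sign}\det T_xf
\]
has a familiar proof in two steps. Excision breaks the degree into one contribution from each point of the fiber, and each contribution is found by deforming $f$ to its derivative.

Bethea and Wickelgren \cite{BW25} extend the formula to maps that are equivariant for a compact Lie group $G$, with a view to enumerative geometry in the presence of symmetry. Their degree lies in the cohomology of a ring $G$-spectrum, and each orbit in the fiber contributes a transfer. We show that the same two steps prove their theorem.

\begin{theorem}[{\cite[Theorem 1.2]{BW25}}]\label{thm:intro}
Fix a compact Lie group $G$ and a homotopy ring $E$ in genuine $G$-spectra. Consider a proper $G$-map $f\colon X\to Y$ between smooth $G$-manifolds with $\dim X=\dim Y$, and a regular value $i_y\colon y\hookrightarrow Y$. For compatible $E$-orientations of $f$ and of its restrictions to the points of $f^{-1}(y)$, we have
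\[
i_y^*\deg^Gf=\sum_{G_y\cdot x\,\subseteq\, f^{-1}(y)}\tr_{G_x}^{G_y}\deg_x^{G_x}f
\qquad\text{in }E^0_{G_y}(y).
\]
\end{theorem}

Sections \ref{sec:background} and \ref{sec:degree} recall the transfer and the degree. Section \ref{sec:local} recalls the local degree and contains the proof, which goes as follows. The degree is the pullback of a class $\mu$ on a Thom space along a collapse map. Every class on a Thom space is supported on the zero section, so over $y$ we obtain a class on a representation sphere that is supported on the finite set $f^{-1}(y)$. By excision, such a class is the sum of the transfers of its germs. Rescaling deforms the collapse map near $x$ to its derivative, which shows that the germ at $x$ is the local degree.

The only earlier proof known to us is the one in \cite[Section 4]{BW25}. It first compares tangent complexes in a pullback square and proves a general transverse base change theorem. It then assembles the local orientations into orientations of orbits, and compares unstable models of two oriented pushforwards, built using the multiplication of $E$. We need none of these steps. The orientations serve only to name the class $\mu$, and regularity of $y$ is needed only for finiteness of the fiber and for the rescaling. As a by-product we get a formula at critical values with finite fiber (Corollary \ref{cor:finite}).

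\begin{remark}
The theorem and the definitions of the degrees are due to Bethea and Wickelgren, and the tools we apply to them are classical. The excision argument for the ordinary degree is \cite[Proposition 2.30]{Hat02}. The rescaling homotopy appears in \cite[\S6]{Mil65}, and studying a map near the preimage of a point or of a zero section is the method of Pontryagin and Thom; see \cite[\S7]{Mil65}. For finite groups, the link between equivariant maps of spheres and finite $G$-sets goes back to Segal \cite{Seg70}. Kass and Wickelgren \cite{KW19} write the motivic degree as a sum of local terms and compute the terms at \'etale points by transfers. Closest to our use of supports is Brazelton \cite{Bra25}, who decomposes equivariant Euler numbers over a zero locus using parametrized spectra. Our contribution is to apply these ideas directly to the collapse map that defines the degree.
\end{remark}

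\section{Background}\label{sec:background}

Representations are orthogonal and finite dimensional, and subgroups are closed. Manifolds, and maps between them, are smooth. Let $E$ be a genuine $G$-spectrum, $H$ a subgroup of $G$, and $V$ an $H$-representation. For a based $H$-space $T$ put
\[
\rE^V_H(T)=[\Sigma^\infty T,\Sigma^VE]^H,
\qquad\text{so that}\qquad
\rE^V_H(S^V)=\pi_0^HE=E^0_H(*).
\]
The cohomology of a pair is the reduced cohomology of its mapping cone. For a closed invariant subset $Z$ of an $H$-space $A$, cohomology with \emph{supports} in $Z$ is
\[
E^V_H(A\mid Z)=E^V_H(A,A\setminus Z).
\]
\emph{Excision} says that this group is unchanged when $A$ is replaced by an invariant open neighborhood of $Z$. If $A$ has a basepoint outside $Z$, there is a map $E^V_H(A\mid Z)\to\rE^V_H(A)$ that forgets supports.

Let $N\to X$ be an $H$-vector bundle, with Thom space $\Th(N)=N\cup\{\infty\}$ and zero section $X\subseteq N$. The homotopy $n\mapsto n/(1-s)$ contracts $\Th(N)\setminus X$ equivariantly to $\infty$. Forgetting supports is therefore an isomorphism
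\begin{equation}\label{eq:thom}
E^V_H(\Th(N)\mid X)\cong\rE^V_H(\Th(N)),
\end{equation}
and we identify the two groups. In particular, for any open ball $B\subseteq V$ centered at $0$,
\begin{equation}\label{eq:ball}
E^V_H(B\mid 0)\cong E^V_H(S^V\mid 0)\cong\pi_0^HE.
\end{equation}

Now let $F\subseteq V$ be a finite invariant subset. Take $B$ small enough that the balls $x+2B$, for $x\in F$, have disjoint closures, and choose a radial homeomorphism $r\colon 2B\to V$ that is the identity on $B$. The collapse map
\[
t_F\colon S^V\longrightarrow F_+\wedge S^V
\]
sends $x+v$ to $(x,r(v))$ for $x\in F$ and $v\in 2B$, and sends all other points to the basepoint. It is equivariant for the diagonal action on the target. For a single orbit $O=H\cdot x$ we have $O_+\wedge S^V\cong H_+\wedge_{H_x}S^V$. By adjunction, restriction to the summand indexed by $x$ is then an isomorphism $\rE^V_H(O_+\wedge S^V)\cong\pi_0^{H_x}E$.

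\begin{defn}\label{def:transfer}
The \emph{transfer} from the finite index subgroup $H_x$ to $H$ is the composite
\[
\tr_{H_x}^H\colon\ \pi_0^{H_x}E\cong\rE^V_H(O_+\wedge S^V)\xrightarrow{\ t_O^*\ }\rE^V_H(S^V)=\pi_0^HE.
\]
\end{defn}

This is the standard definition, and the one used in \cite{BW25}. It does not depend on $V$, on the embedding of $H/H_x$ in $V$, or on $B$ and $r$; see \cite[Section 3.2]{Sch18}.

\section{The Equivariant Degree}\label{sec:degree}

We recall the construction of \cite[Section 3]{BW25}. Let $f\colon X\to Y$ be a proper $G$-map of $G$-manifolds of equal dimension, and let $L_f=TX-f^*TY$. The construction starts from an equivariant embedding $j\colon X\to V$ in a representation; Remark \ref{rem:noncompact} deals with the case where none exists. Since $f$ is proper, $(f,j)$ embeds $X$ as a closed submanifold of $Y\times S^V$. Its normal bundle $N$ has fibers
\[
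N_x=\bigl(T_{f(x)}Y\oplus V\bigr)\big/\bigl\{(T_xf(\xi),T_xj(\xi)):\xi\in T_xX\bigr\}.
\]
Thus $\Th(-L_f)=\Sigma^{-V}\Th(N)$, and
\[
E^{L_f}(X):=[\Th(-L_f),E]^G=\rE^V_G(\Th(N)).
\]

A closed invariant submanifold has an invariant tubular neighborhood \cite[VI.2.2]{Bre72}. Choose one that avoids $Y\times\{\infty\}$, identified with $N$ in the usual way, that is, so as to induce the identity on normal bundles. Collapsing its complement gives a based $G$-map
\[
c\colon Y_+\wedge S^V\longrightarrow\Th(N).
\]
We use two properties of $c$, both immediate from this description.
\begin{enumerate}
\item[(C1)] The preimage of the zero section consists of the points $(f(x),j(x))$, and $c$ sends such a point to $0\in N_x$.
\item[(C2)] Near $(f(x),j(x))$ the map $c$ is a smooth map into $N$. The fiber component of its derivative at that point is the quotient map $T_{f(x)}Y\oplus V\to N_x$.
\end{enumerate}
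The \emph{pushforward} along $f$ is
\[
f_*=c^*\colon E^{L_f}(X)\longrightarrow\rE^V_G(Y_+\wedge S^V)=E^0_G(Y).
\]
Our proof is valid for every choice of $j$ and of tubular neighborhood.

When $E$ is a homotopy ring, an \emph{$E$-orientation} of $f$ is an equivalence $\Th(-L_f)\wedge E\simeq X_+\wedge E$. It enters the definition of the degree through the isomorphism $\rho\colon E^0_G(X)\to E^{L_f}(X)$ that it provides.

\begin{defn}
The \emph{degree} of the oriented map $f$ is $\deg^Gf=f_*(\rho(1))\in E^0_G(Y)$.
\end{defn}

\section{The Local Equivariant Degree}\label{sec:local}

We begin with the definitions from \cite[Section 4]{BW25}. Let $y$ be a regular value of $f$, let $x\in f^{-1}(y)$, and note that $G_x\subseteq G_y$. Apply Section \ref{sec:degree} to the $G_x$-map $f_x\colon x\to y$, using the embedding $j|_x$. The normal bundle is $V$, so $E^{L_{f_x}}_{G_x}(x)=\pi_0^{G_x}E$. The collapse is $t_{\{j(x)\}}\colon S^V\to S^V$, which is $G_x$-homotopic to the identity because $j(x)$ is fixed. Hence $f_{x*}$ is the identity of $\pi_0^{G_x}E$.

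The inclusion $\{y\}\times V\subseteq Y\times V$ induces a $G_x$-linear map of normal spaces
\[
\ell_x\colon V\longrightarrow N_x,\qquad v\longmapsto[0,v].
\]
It is an isomorphism because $T_xf$ is. This is the identification of $L_{f_x}$ with $L_f|_x$ used in \cite{BW25}, and the restriction map
\[
i_x^*\colon E^{L_f}(X)\longrightarrow E^{L_{f_x}}_{G_x}(x)=\pi_0^{G_x}E
\]
is pullback along $S^V\xrightarrow{\ell_x}S^{N_x}\subseteq\Th(N)$. An orientation $\rho_x$ of $f_x$ is \emph{compatible} with $\rho$ if $i_x^*\circ\rho=\rho_x\circ i_x^*$.

\begin{defn}
The \emph{local degree} of $f$ at $x$ is $\deg_x^{G_x}f=f_{x*}(\rho_x(1))\in\pi_0^{G_x}E$.
\end{defn}

Since $f_{x*}$ is the identity, compatible orientations satisfy
\begin{equation}\label{eq:localdegree}
\deg_x^{G_x}f=\rho_x(1)=i_x^*\rho(1).
\end{equation}

The proof rests on the following lemma, in which $H$, $V$, $F$ and $B$ are as in Section \ref{sec:background}. The \emph{germ} of a class $\alpha\in E^V_H(S^V\mid F)$ at $x\in F$ is its pullback
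\[
\alpha_x\in E^V_{H_x}(B\mid 0)\cong\pi_0^{H_x}E
\]
along $v\mapsto x+v$. It does not change when $B$ is shrunk.

\begin{lemma}\label{lem:germs}
Forgetting supports takes $\alpha\in E^V_H(S^V\mid F)$ to $\sum_{H\cdot x\subseteq F}\tr_{H_x}^H\alpha_x\in\pi_0^HE$.
\end{lemma}

\begin{proof}
The map $t_F$ has $t_F^{-1}(F\times0)=F$, and it carries the neighborhood $F+B$ homeomorphically onto $F\times B$ by $x+v\mapsto(x,v)$. By excision and \eqref{eq:thom}, $\alpha=t_F^*\beta$ for a unique class
\[
\beta\in E^V_H(F_+\wedge S^V\mid F\times 0)=\rE^V_H(F_+\wedge S^V)=\bigoplus_{\text{orbits }O\subseteq F}\rE^V_H(O_+\wedge S^V),
\]
and $\beta$ restricts to $\alpha_x$ on the sphere indexed by $x$. The projection of $t_F$ to $O_+\wedge S^V$ is $t_O$. After forgetting supports we therefore have $t_F^*\beta=\sum_Ot_O^*\beta_O$. For $O=H\cdot x$, the term $t_O^*\beta_O$ is $\tr_{H_x}^H\alpha_x$ by Definition \ref{def:transfer}.
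\end{proof}

We can now prove Theorem \ref{thm:intro}, in a slightly more general form.

\begin{theorem}\label{thm:main}
Let $E$ be any genuine $G$-spectrum, let $f$ be as in Section \ref{sec:degree}, and let $y$ be a regular value of $f$. Every class $\mu\in E^{L_f}(X)$ satisfies
\begin{equation}\label{eq:main}
i_y^*f_*\mu=\sum_{G_y\cdot x\,\subseteq\, f^{-1}(y)}\tr_{G_x}^{G_y}\,i_x^*\mu
\qquad\text{in }E^0_{G_y}(y).
\end{equation}
In particular, if $E$ is a homotopy ring and $f$ and the maps $f_x$ are compatibly oriented, then
\[
i_y^*\deg^Gf=\sum_{G_y\cdot x\,\subseteq\, f^{-1}(y)}\tr_{G_x}^{G_y}\deg_x^{G_x}f.
\]
\end{theorem}

\begin{proof}
The fiber $f^{-1}(y)$ is compact and discrete, hence finite. Put $F=j(f^{-1}(y))\subseteq V$, and consider the $G_y$-map $c_y=c(y,-)\colon S^V\to\Th(N)$. By definition, $i_y^*f_*\mu=c_y^*\mu$. The class $\mu$ is supported on the zero section by \eqref{eq:thom}, and the preimage of the zero section under $c_y$ is $F$ by (C1). So $c_y^*\mu$ is supported on $F$, and Lemma \ref{lem:germs} gives
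\begin{equation}\label{eq:germs}
i_y^*f_*\mu=\sum_{G_y\cdot x\,\subseteq\, f^{-1}(y)}\tr_{G_x}^{G_y}\,\psi_x^*\mu,
\end{equation}
where $\psi_x\colon(B,B\setminus0)\to(\Th(N),\Th(N)\setminus X)$ is the $G_x$-map $\psi_x(v)=c(y,j(x)+v)$.

It remains to see that $\psi_x^*\mu=i_x^*\mu$. Shrink $B$ so that $\psi_x$ is a smooth map into $N$. Using scalar multiplication in the fibers of $N$, define $G_x$-maps $h_s\colon B\to N$ by
\[
h_s(v)=s^{-1}\psi_x(sv)\quad(0<s\le1),\qquad h_0(v)=\ell_x(v).
\]
This family is continuous at $s=0$. Indeed, write $\psi_x=(p,n)$ in a local trivialization of $N$ near $x$, which need not be equivariant. Then $p(0)=x$ and $n(0)=0$ by (C1), and $Dn(0)=\ell_x$ by (C2). For all small $s\geq0$ it follows that
\[
h_s(v)=\Bigl(p(sv),\ \int_0^1Dn(usv)\,v\,du\Bigr),
\]
which is continuous in $(s,v)$. Moreover, $h_s(v)$ avoids the zero section whenever $v\neq0$. For $s>0$ this holds because $\psi_x$ is a map of pairs, and for $s=0$ because $\ell_x$ is injective. Thus $\psi_x$ and $\ell_x|_B$ are $G_x$-homotopic as maps of pairs, and $\psi_x^*\mu=\ell_x^*\mu=i_x^*\mu$ under \eqref{eq:ball}. This proves \eqref{eq:main}.

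For the last statement, take $\mu=\rho(1)$ and use \eqref{eq:localdegree}.
\end{proof}

\begin{remark}\label{rem:noncompact}
A noncompact $G$-manifold with infinitely many orbit types does not embed in a representation; compare the introduction of \cite{EM10}. For such an $X$, the construction in \cite{BW25} does not define $f_*$ over all of $Y$. This does not limit the theorem, whose left side only involves a neighborhood of $y$. Let $Y'$ be an invariant open neighborhood of $y$ with compact closure. Then $X'=f^{-1}(Y')$ has compact closure too, and an invariant open set with compact closure always embeds equivariantly in a representation \cite[VI.4]{Bre72}. The restriction $f'\colon X'\to Y'$ is proper, and we read $i_y^*f_*\mu$ as $i_y^*f'_*(\mu|_{X'})$. Theorem \ref{thm:main}, applied to $f'$ and $\mu|_{X'}$, gives \eqref{eq:main} for every proper $f$ and every choice of $Y'$. In particular, Theorem \ref{thm:intro} holds for any extension of the definition of $f_*$ that commutes with restriction to invariant open subsets of $Y$.
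\end{remark}

\begin{corollary}\label{cor:finite}
Formula \eqref{eq:germs} holds at every point $y$ with finite fiber, whether or not $y$ is a regular value.
\end{corollary}

\begin{proof}
The derivation of \eqref{eq:germs} used only that $f^{-1}(y)$ is finite.
\end{proof}

\begin{exa}
Let $G=\Z/2$, let $X=Y=V$ be the real sign representation, let $j$ be the identity, and let $f(x)=x^3-x$. The trivialization $[a,v]\mapsto f'(x)v-a$ of $N$ orients $f$ over the sphere spectrum and turns $\ell_x$ into multiplication by $f'(x)$. The fiber over $0$ consists of the fixed point $0$ and the free orbit $\{\pm1\}$. Since $f'(0)=-1$, the local degree at $0$ is the class of $-1\colon S^V\to S^V$. This map has degree $-1$ on $S^V$ and degree $1$ on the fixed points, so its class in the Burnside ring is $[G/G]-[G/e]$. Since $f'(1)>0$, the free orbit contributes $\tr_e^G1=[G/e]$. Hence $i_0^*\deg^Gf=[G/G]$.
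\end{exa}

\end{document}
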